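# A short martingale proof of uniqueness and the Bernoulli property for one-dimensional Gibbs states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulse proved that a shift-invariant specification on $S^{\mathbb Z}$ satisfying two variation conditions has a unique Gibbs state, and that this state is Bernoulli. We give a short direct proof in which both conclusions follow from one moment inequality for a martingale. It uses no $g$-measures, couplings or Tauberian theorems. It also relaxes the hypotheses and gives the weak Bernoulli property with a polynomial rate.

## 1. Introduction

### Setting

Let $S$ be a finite set, $X=S^{\mathbb Z}$, and $T$ the shift. Intervals are intervals of integers, and $\mathcal B_I$ is the $\sigma$-algebra generated by the coordinates in $I$. A *cylinder on $I$* prescribes all coordinates in a finite set $I$, and $[s]_i=\{x:x_i=s\}$. We write $s_ix$ for $x$ with its $i$th coordinate replaced by $s$. Similarly, $ux$ is $x$ overwritten by a word $u\in S^\Lambda$.

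Throughout, $\{\phi_\Lambda\}$ is a positive, continuous, $T$-invariant specification. Thus for each finite nonempty $\Lambda$, the function $\phi_\Lambda>0$ is continuous, $\sum_{u\in S^\Lambda}\phi_\Lambda(ux)=1$, $\phi_{\Lambda+1}=\phi_\Lambda\circ T$, and
$$
\frac{\phi_\Lambda(x)}{\phi_\Lambda(y)}=\frac{\phi_\Delta(x)}{\phi_\Delta(y)}
\qquad\text{if }\Delta\subseteq\Lambda\text{ and }x=y\text{ off }\Delta. \tag{1}
$$
Let $\pi_\Lambda(\cdot\mid x)$ give mass $\phi_\Lambda(ux)$ to each $ux$. A probability measure $\mu$ is a *Gibbs state* if $\pi_\Lambda$ is its conditional distribution given $\mathcal B_{\Lambda^c}$, for every $\Lambda$. Gibbs states are not assumed to be $T$-invariant.

### Previous results

For interactions with a finite first moment, uniqueness goes back to Ruelle [R], and the Bernoulli property to Gallavotti [Ga] and Ledrappier [L]. Coelho and Quas [CQ] weakened the hypothesis for invariant states. Berbee [B] proved a uniqueness criterion that allows variations of order $1/n$. Hulse obtained both properties in this borderline regime. For $f>0$, put $r_I(f)=\sup\{f(x)/f(y):x=y\text{ on }I\}$.

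**Theorem 1** (Hulse [H1]). *Let $f>0$ satisfy $f(s_0x)/f(t_0x)=\phi_{\{0\}}(s_0x)/\phi_{\{0\}}(t_0x)$ for all $s,t,x$. Suppose that, for some $0<\alpha\le1$,*
$$
\prod_{i=0}^n r_{(-\infty,i]}(f)=O(n^{1-\alpha}),\qquad
\sum_{i=2^n}^{2^{n+1}}\bigl(\log r_{[-i,\infty)}(f)\bigr)^{2\alpha}=o(1).
$$
*Then there is a unique Gibbs state $\mu$. It is $T$-invariant, and $(T,\mu)$ is Bernoulli.*

The choice $f(x)=\phi_{\{0\}}(x)/\phi_{\{0\}}(s_0x)$ gives the main theorem, Theorem 1.1, of [H1]. The choice $f=f_0$ covers its variant for specification sequences $(f_n)$, Theorem 5.1 of [H1].

Hulse's proof, the only one I know, has four stages.

1. Berbee's ratio bound is extended to boundary conditions with different pasts.
2. A continuous function $g$ is constructed, and the Gibbs states are shown to be $g$-chains.
3. The variations of $g$ are estimated by a Tauberian theorem.
4. The uniqueness and Bernoulli theorem of Johansson, Öberg and Pollicott [JOP1] is applied, in the form proved in [H2]. That theorem rests on block couplings and Hellinger estimates.

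A recent preprint of Austin [Au] concerns the Bernoulli property for unique equilibrium measures. I have not been able to consult its text, and it is not used here.

### What is new

Put
$$
h_{st}(x)=\tfrac12\log\frac{\phi_{\{0\}}(s_0x)}{\phi_{\{0\}}(t_0x)},
$$
and, for $k\ge0$,
$$
\begin{aligned}
a_k&=\sup\{|h_{st}(x)-h_{st}(y)|: s,t\in S,\ x=y\text{ on }(-\infty,k]\},\\
b_k&=\sup\{|h_{st}(x)-h_{st}(y)|: s,t\in S,\ x=y\text{ on }[-k,\infty)\}.
\end{aligned}
$$
Both sequences decrease to $0$, by continuity. Let $A_n=\sum_{k=0}^{n-1}a_k$.

An invariant measure $\mu$ is *weak Bernoulli* if
$$
w(m):=\sup_k\sum_{D,E}|\mu(D\cap E)-\mu(D)\mu(E)|\longrightarrow0\qquad(m\to\infty),
$$
where $D$ and $E$ run over the cylinders on $[-m-k,-m]$ and $[0,k]$ respectively.

**Theorem 2.** *Suppose that, for some $0\le\beta<\frac12$ and $\delta>0$,*
$$
A_n\le\beta\log n+O(1),\qquad b_n=O(n^{-\delta}). \tag{2}
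$$
*Then there is a unique Gibbs state. It is $T$-invariant and weak Bernoulli, with $w(m)=O(m^{\beta-1/2})$. In particular, it is Bernoulli.*

Theorem 2 implies Theorem 1 for every $\alpha$, with the stronger weak Bernoulli conclusion. The point is that, after reflecting the lattice if necessary, one may assume $\alpha>\frac12$. Berbee's bound for a *fixed* past is then square summable, and an Azuma–Hoeffding estimate replaces stages 2–4.

Besides reverse martingale convergence, we use two standard facts without proof.

* There is a Gibbs state with trivial tail $\sigma$-algebra. Indeed, the Gibbs states form a nonempty compact convex set, and its extreme points are tail trivial [Ge, Chapters 4 and 7].
* A weak Bernoulli process on a finite alphabet is isomorphic to a Bernoulli shift [FO].

**Credit.** Lemma 4 is a version of Berbee's bound [B], and its proof follows his induction; see also [JOP2, §3.1] and [H1, §3]. We use a geometric mean in the induction to avoid specification sequences. Lemma 5 uses the method of [Az]. Square summability was used for $g$-measures in [JO] and related to weak Bernoulli mixing in [GGT]. Concentration was used to prove uniqueness of invariant Gibbs states in [CMRU].

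## 2. Theorem 2 implies Theorem 1

Since $h_{st}(x)=\frac12\log f(s_0x)-\frac12\log f(t_0x)$, we have
$$
a_k\le\log r_{(-\infty,k]}(f),\qquad b_k\le\log r_{[-k,\infty)}(f).
$$
The hypotheses of Theorem 1 and the monotonicity of $b_k$ therefore give
$$
A_n\le(1-\alpha)\log n+O(1),\qquad b_n=o(n^{-1/(2\alpha)}).
$$
If $\alpha>\frac12$, then (2) holds.

If $\alpha\le\frac12$, then $b_n=o(1/n)$, so $\sum_{k<n}b_k=o(\log n)$. Also $a_n\le A_n/n=O(n^{-1/2})$. The reflection $i\mapsto-i$ interchanges $a_k$ and $b_k$, so the reflected specification satisfies (2). Uniqueness, invariance and $w(m)$ are unchanged by reflection. ∎

In Sections 3–5 we assume (2).

## 3. Changing the boundary condition

**Lemma 3.** *Let $\Lambda=[0,n)$.*

*(a) If $x=y$ on $[-N,\infty)$, then $\phi_\Lambda(x)\le e^{2nb_N}\phi_\Lambda(y)$.*

*(b) There is a constant $C$ such that $\nu(D)\le n^C\mu(D)$ for all Gibbs states $\mu,\nu$ and all cylinders $D$ on an interval of length $n\ge2$.*

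*Proof.* Let $x=y$ on $\Lambda$. By normalisation, some $v\in S^\Lambda$ has $\phi_\Lambda(vy)\ge\phi_\Lambda(vx)$. Hence
$$
\frac{\phi_\Lambda(x)}{\phi_\Lambda(y)}\le Q:=\frac{\phi_\Lambda(x)\,\phi_\Lambda(vy)}{\phi_\Lambda(vx)\,\phi_\Lambda(y)}.
$$
Change the letters in $\Lambda$ to those of $v$ one at a time. By (1), site $j$ contributes to $\log Q$ a term $2\bigl(h_{st}(T^jx')-h_{st}(T^jy')\bigr)$, where $x',y'$ differ at the same sites as $x,y$. There are three basic cases.

* If $x,y$ differ only on $(-\infty,-N)$, then $\log Q\le2nb_N$. This proves (a).
* If they differ only on $[n,\infty)$, then $\log Q\le2A_n$.
* If they differ only on $[-N,0)$, then (1) lets us replace $\phi_\Lambda$ in $Q$ first by $\phi_{[-N,n)}$ and then by $\phi_{[-N,0)}$. Changing the letters in $[-N,0)$ one at a time now gives $\log Q\le2A_N$.

Combining the three changes, any $x,y$ that agree on $\Lambda$ satisfy
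$$
\log\frac{\phi_\Lambda(x)}{\phi_\Lambda(y)}\le2nb_N+2A_n+2A_N.
$$
For $N=\lceil n^{1/\delta}\rceil$, the right side is $O(\log n)$. If $D$ is a cylinder on $\Lambda$, both $\mu(D)$ and $\nu(D)$ are averages of values of $\phi_\Lambda$ on $D$. With translation invariance, this proves (b). ∎

**Lemma 4** (after Berbee). *There are numbers $0\le\varepsilon_n=O(n^{\beta-1})$ such that, whenever $x=y$ on $(-\infty,0)$,*
$$
\pi_{[0,n)}([s]_0\mid y)\le(1+\varepsilon_n)\,\pi_{[0,n)}([s]_0\mid x)\qquad(s\in S,\ n\ge1).
$$

*Proof.* Let $K_1,K_2,\dots$ be independent nonnegative integer random variables with $\mathbf P(K_i\le k)=e^{-a_k}$. Consider the Markov chain $L_i=\max(L_{i-1}-1,K_i)$, with law $\mathbf P_l$ when $L_0=l$. Let $\tau=\min\{i\ge0:L_i=0\}$.

We have $\mathbf P_0(L_i=0)=\mathbf P(K_i\le0,\dots,K_1\le i-1)=e^{-A_i}$. The transitions from $0$ and from $1$ are the same, so splitting at the last visit to $0$ up to time $n$ gives
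$$
1=\sum_{i=0}^ne^{-A_i}\,\mathbf P_1(\tau>n-i).
$$
Consequently
$$
\mathbf P_1(\tau>n)\le q_n:=\Bigl(\sum_{i=0}^ne^{-A_i}\Bigr)^{-1}=O(n^{\beta-1}), \tag{3}
$$
and $q_n<1$ for $n\ge1$.

Call a positive function $W(z_0,\dots,z_n)$ on $S^n\times\{+,-\}$ a *weight of length $n$* if it has the following property. For all $j<n$, $k\ge0$ and $s,t\in S$, the quantity $\frac12\log\bigl(W(s_jz)/W(t_jz)\bigr)$ changes by at most $a_k$ when only coordinates of index greater than $j+k$ are changed.

Let $W^\pm$ be the measure giving mass $W(z)$ to each $z$ with $z_n=\pm$. Let $[u]$ be the set of $z$ that begin with the word $u$. Define
$$
\rho_l^\pm(W)=\min_{u\in S^l}\frac{W^\pm[u]}{W^\mp[u]}\quad(0\le l\le n),\qquad \rho_l^\pm(W)=0\quad(l>n).
$$
These numbers are nonincreasing in $l$. We prove by induction on $n$ that
$$
\sqrt{\rho_l^+(W)\rho_l^-(W)}\ \ge\ \mathbf P_l(\tau\le n). \tag{4}
$$
Both sides equal $1$ if $l=0$, and both equal $0$ if $l>n$. This covers $n=0$.

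Let $1\le l\le n$. Let the words $su$ and $tv$, with $s,t\in S$, attain the minima defining $\rho_l^+(W)$ and $\rho_l^-(W)$ respectively. For $z\in S^{n-1}\times\{+,-\}$, put
$$
V(z)=\sqrt{W(s,z)W(t,z)},\qquad F(z)=\sqrt{W(s,z)/W(t,z)}.
$$
Then $V$ is a weight of length $n-1$, and $W(s,\cdot)=FV$, $W(t,\cdot)=V/F$.

Let $F_k(z)$ be the minimum of $F$ over the points with the same first $k$ coordinates as $z$, and put $F_{-1}=0$. Then $F_k$ increases with $k$, and $e^{-a_k}F\le F_k\le F$ for $k\ge0$. Put $\lambda_k=\rho^+_{\max(l-1,k)}(V)$. This sequence is nonincreasing and vanishes for $k\ge n$. The function $(F_k-F_{k-1})1_{[u]}$ is nonnegative and depends only on the first $\max(l-1,k)$ coordinates. Therefore
$$
\begin{aligned}
W^+[su]=V^+(F1_{[u]})
&\ge\sum_{k=0}^{n-1}\lambda_k\,V^-\bigl((F_k-F_{k-1})1_{[u]}\bigr)\\
&=\sum_{k=0}^{n-1}(\lambda_k-\lambda_{k+1})\,V^-(F_k1_{[u]})\\
&\ge W^-[su]\sum_{k=0}^{n-1}(\lambda_k-\lambda_{k+1})e^{-a_k}
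=W^-[su]\;\mathbf E\lambda_{K_1}.
\end{aligned}
$$
That is, $\rho_l^+(W)\ge\mathbf E_l\,\rho^+_{L_1}(V)$. The same argument with $tv$ and $1/F$ gives $\rho_l^-(W)\ge\mathbf E_l\,\rho^-_{L_1}(V)$. By Cauchy–Schwarz and the induction hypothesis,
$$
\sqrt{\rho_l^+(W)\rho_l^-(W)}\ge\mathbf E_l\sqrt{\rho^+_{L_1}(V)\rho^-_{L_1}(V)}
\ge\mathbf E_l\,\mathbf P_{L_1}(\tau\le n-1)=\mathbf P_l(\tau\le n).
$$
This proves (4).

Finally, take $W(u,+)=\phi_{[0,n)}(ux)$ and $W(u,-)=\phi_{[0,n)}(uy)$. By (1) and the definition of $a_k$, this is a weight. Both $W^\pm$ are probability measures, so $\rho_1^-(W)\le1$. Now (3) and (4) give $\rho_1^+(W)\ge(1-q_n)^2$. The lemma follows with $\varepsilon_n=(1-q_n)^{-2}-1$. ∎

## 4. The moment inequality

Since $\beta<\frac12$,
$$
\sigma_m^2:=\sum_{j\ge m}\varepsilon_j^2=O(m^{2\beta-1})\longrightarrow0.
$$
Write $\mathcal F_m=\mathcal B_{(-\infty,-m]}$.

**Lemma 5.** *Let $\mu$ be a tail-trivial Gibbs state, $E$ a cylinder on $[0,k]$, and $M_m=\mu(E\mid\mathcal F_m)$. For all $m\ge1$ and $p\ge1$,*
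$$
\|M_m\|_{L^p(\mu)}\le e^{p\sigma_m^2/2}\,\mu(E).
$$

*Proof.* Let $j\ge1$. By Bayes' rule, on the event $[s]_{-j}$,
$$
\frac{M_j}{M_{j+1}}=\frac{\mu([s]_{-j}\mid\mathcal F_{j+1},E)}{\mu([s]_{-j}\mid\mathcal F_{j+1})}.
$$
The event $E$ depends only on coordinates outside $[-j,0)$. Hence the numerator and denominator are both averages of $\pi_{[-j,0)}([s]_{-j}\mid y)$ over configurations $y$ with the given past on $(-\infty,-j)$. Lemma 4 shows that
$$
M_j=(1+\xi_j)M_{j+1},\qquad|\xi_j|\le\varepsilon_j.
$$
The martingale property gives $\mu(\xi_j\mid\mathcal F_{j+1})=0$. By convexity of the exponential,
$$
\mu\bigl((1+\xi_j)^p\mid\mathcal F_{j+1}\bigr)\le\mu\bigl(e^{p\xi_j}\mid\mathcal F_{j+1}\bigr)\le\cosh(p\varepsilon_j)\le e^{p^2\varepsilon_j^2/2}.
$$
Thus $\|M_j\|_p\le e^{p\varepsilon_j^2/2}\|M_{j+1}\|_p$. Iterate this from $j=m$. By reverse martingale convergence and tail triviality, $\|M_j\|_p\to\mu(E)$ as $j\to\infty$. ∎

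## 5. Proof of Theorem 2

Fix a tail-trivial Gibbs state $\mu$. We apply Lemma 5 with large $p$ for uniqueness, and with $p=2$ for mixing.

**Uniqueness.** Let $\nu$ be any Gibbs state, and let $E$ be a cylinder on $[0,k]$. For large $m$, put
$$
n=m^2,\qquad N=\lceil m^{4/\delta}\rceil,\qquad\theta=(1+\varepsilon_n)e^{2nb_N}.
$$
Then $\log\theta=O(m^{2\beta-2})=o(1/m)$.

By Lemmas 3(a) and 4, if $x=y$ on $[i-N,i)$, then
$$
\pi_{[i,i+n)}([s]_i\mid y)\le\theta\,\pi_{[i,i+n)}([s]_i\mid x).
$$
Averaging gives $\nu([s]_i\mid D')\le\theta\,\mu([s]_i\mid D')$ for every cylinder $D'$ on an interval of length at least $N$ ending at $i-1$. Apply this successively at the sites of $(-m,k]$, and sum over the letters in $(-m,0)$. We obtain
$$
\nu(E\mid D)\le\theta^{m+k}\mu(E\mid D)
$$
for every cylinder $D$ on $(-m-N,-m]$. Summing over these cylinders,
$$
\begin{aligned}
\theta^{-(m+k)}\nu(E)
&\le\sum_D\nu(D)\mu(E\mid D)
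\le\Bigl(\sum_D\nu(D)\mu(E\mid D)^p\Bigr)^{1/p}\\
&\le N^{C/p}\Bigl(\sum_D\mu(D)\mu(E\mid D)^p\Bigr)^{1/p}\\
&\le N^{C/p}\|M_m\|_{L^p(\mu)}
\le N^{C/p}e^{p\sigma_m^2/2}\mu(E).
\end{aligned}
$$
The second line uses Lemma 3(b). The third uses Jensen's inequality, since $\mu(E\mid D)$ is the average of $M_m$ over $D$, and then Lemma 5.

Take $p=(\log m)^2$ and let $m\to\infty$. Each of $\theta^{m+k}$, $N^{C/p}$ and $e^{p\sigma_m^2/2}$ tends to $1$, so $\nu(E)\le\mu(E)$. The cylinders on $[0,k]$ partition $X$, so equality holds.

Translates of $\mu$ and $\nu$ are again Gibbs states, and those of $\mu$ are tail trivial. The same argument therefore gives equality on all cylinders, and $\nu=\mu$. In particular, $\mu\circ T^{-1}=\mu$.

**Weak Bernoulli property.** The mean of $M_m$ is $\mu(E)$, so Lemma 5 with $p=2$ gives
$$
\|M_m-\mu(E)\|_{L^1(\mu)}\le\bigl(\|M_m\|_2^2-\mu(E)^2\bigr)^{1/2}\le\mu(E)\sqrt{e^{2\sigma_m^2}-1}.
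$$
The left side is at least $\sum_D|\mu(D\cap E)-\mu(D)\mu(E)|$, where $D$ runs over the cylinders on $[-m-k,-m]$. Summing over $E$ yields
$$
w(m)\le\sqrt{e^{2\sigma_m^2}-1}=O(m^{\beta-1/2}).
$$
By [FO], $(T,\mu)$ is Bernoulli. This completes the proofs of Theorems 2 and 1. ∎

## 6. Interaction potentials

Hulse's version for potentials [H1, Theorem 1.2] also follows, with the same stronger conclusion. Let $\Phi$ be a $T$-invariant interaction, and write $\operatorname{var}\Phi_\Lambda=\sup\Phi_\Lambda-\inf\Phi_\Lambda$. For $n\ge1$, put
$$
R_n=\sum_{\Lambda\ni0,\ \max\Lambda\ge n}\operatorname{var}\Phi_\Lambda,\qquad
R'_n=\sum_{\Lambda\ni0,\ \min\Lambda\le-n}\operatorname{var}\Phi_\Lambda.
$$

**Corollary 6.** *Suppose that $\sum_{i=1}^nR_i\le\beta\log n+O(1)$ for some $0\le\beta<\frac12$. This holds, in particular, if $R_n\le\beta/n+c_n$ with $c_n\ge0$ summable. Then the conclusions of Theorem 2 hold for $\Phi$.*

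*Proof.* For many-body interactions $R'_n$ can exceed $R_n$, but
$$
R'_n\le R_k+kR_n\qquad(k\ge1).
$$
Indeed, the sets with $\max\Lambda\ge k$ contribute at most $R_k$ to $R'_n$. For each $i\in[0,k)$, the sets with $\max\Lambda=i$ contribute at most $R_n$, as one sees by translating each of them to have minimum $0$.

In particular $\sum_{\Lambda\ni0}\operatorname{var}\Phi_\Lambda<\infty$. So $\Phi$ defines a positive continuous specification, with
$$
h_{st}(x)=\tfrac12\sum_{\Lambda\ni0}\bigl(\Phi_\Lambda(t_0x)-\Phi_\Lambda(s_0x)\bigr).
$$
Hence $a_n\le R_{n+1}$ and $b_n\le R'_{n+1}$. Monotonicity gives $R_n=O(n^{-1}\log n)$, and taking $k=\lceil\sqrt n\rceil$ gives $R'_n=O(n^{-1/2}\log n)$. Thus (2) holds. ∎
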